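\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfL}{\mathsf L}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Ekin}{\mathcal E_{\mathrm{kin}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sn}[2]{\lVert #2\rVert_{\mathcal L^{#1}}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2.}}
\DeclareMathOperator{\Tr}{Tr}
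\DeclareMathOperator{\re}{Re}

\title[A short proof of the magnetic semiclassical limit]{A Short Proof of the Semiclassical Limit from the Magnetic Hartree--Fock Equation to the Magnetic Vlasov--Poisson Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chong and You on the semiclassical limit, in Schatten norms, of the three-dimensional Hartree--Fock equation with Coulomb interaction and a nonuniform magnetic field. We write a magnetic Weyl operator as a product of two operators with pointwise bounded kernels. The remainder, the Coulomb commutator and the exchange term are then estimated by H\"older's inequality, without pseudodifferential calculus. We also determine when the $\cL^p$ error is bounded by a multiple of its initial value plus $O(\hbar)$. This holds for $1\le p<4/3$ and fails for $4/3\le p<3/2$. In the latter range the original statement needs a correction, and we prove it with an additional trace-norm term.
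\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Context}

\subsubsection*{The magnetic Vlasov--Poisson system}
Let $K(x)=1/(4\pi|x|)$, let $A$ be a time-independent vector potential on $\R^3$, and let $B_{jk}=\partial_jA_k-\partial_kA_j$ be its magnetic field. The classical model is the equation
\begin{equation}\label{eq:VP}
\partial_tf+v\cdot\nabla_xf+(-\nabla V_f+B(x)v)\cdot\nabla_vf=0
\end{equation}
for a density $f\ge0$ on $\Xi=\R^3_x\times\R^3_v$, where $V_f=K*\rho_f$ and $\rho_f=\int f\dd v$. The regularity theory is due to Pfaffelmoser \cite{Pf} and Lions and Perthame \cite{LP91} when $B=0$. Rege \cite{Re} treated uniform fields, and Chong and You \cite{CY} treated nonuniform ones.

\subsubsection*{The magnetic Hartree--Fock equation}
Let $0<h\le1$, $\hbar=h/(2\pi)$, $\Pi=-i\hbar\nabla-A$ and $H_0=\frac12\Pi^2$. The quantum model is
\begin{equation}\label{eq:HF}
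i\hbar\,\partial_t\brho=[H_{\brho},\brho],\qquad
H_{\brho}=H_0+K*\varrho_{\brho}-h^3\sfX_{\brho},
\end{equation}
for an operator $\brho\ge0$ on $L^2(\R^3)$ with $h^3\Tr\brho=1$. Here $\varrho_{\brho}(x)=h^3\brho(x,x)$, and the exchange operator has kernel $\sfX_{\brho}(x,y)=K(x-y)\brho(x,y)$.

\subsubsection*{Semiclassical limits}
For $A=0$, weak convergence of the Hartree dynamics to \eqref{eq:VP} was proved by Lions and Paul \cite{LPa}. Benedikter, Porta, Saffirio and Schlein \cite{BPSS} obtained trace-norm rates for regular interactions by comparing $\brho$ with the Weyl quantization of $f$. Lafleche and Saffirio \cite{LS} treated general smooth data for the Coulomb interaction. Their main tool is a bound on the commutator of $K(\cdot-z)$ with a density operator, which develops a method of \cite{PRSS}. Magnetic limits in weaker topologies can be found in \cite{BP,Mo}.

The work closest to ours is \cite{CY}, which extends the result of \cite{LS} to nonuniform fields. Its proof expands the magnetic Moyal product to third order and estimates the oscillatory remainder. It also uses the magnetic Calder\'on--Vaillancourt theorem \cite{IMP}, a trace-class criterion \cite{AP}, weighted estimates in a fixed gauge, quantum kinetic interpolation and the commutator bound of \cite{LS}.

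We keep the Duhamel--Gr\"onwall comparison of \cite{BPSS,LS,CY} and replace these ingredients by one factorization. With $w=(1+|x|^2)^{-1}$, a magnetic Weyl operator has the form
\[
w\,(1+\Pi^2)^{-1}\,S\,w,
\]
where the kernel of $S$ is explicit and that of the resolvent is controlled by the diamagnetic inequality. Only the moduli of the two kernels matter, so the magnetic phase drops out. The Coulomb singularity is handled by the identity $[r^{-1},Y]=-r^{-1}[r,Y]r^{-1}$ with $r=|x-z|$, which places one power of $r^{-1}$ on each factor.

\medskip\noindent The argument is arranged in three parts.
\begin{itemize}
\item Sections~\ref{sec:Weyl} and~\ref{sec:limit} contain the factorization and the proof of the semiclassical limit.
\item Section~\ref{sec:smoothing} is needed only to remove the initial trace-norm error from the $\cL^p$ bound when $1<p<4/3$. It has no counterpart in \cite{LS,CY}.
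\item Appendix~\ref{sec:counter} shows that this error cannot be removed when $4/3\le p<3/2$.
\end{itemize}

\subsection{Function spaces and the magnetic Weyl quantization}
We write $\jb x=(1+|x|^2)^{1/2}$, $w=\jb x^{-2}$, $K_z=K(\cdot-z)$, and
\[
\|f\|_{H^n_k}^2=\sum_{|\alpha|\le n}\|\jb{(x,v)}^k\partial^\alpha f\|_{L^2(\Xi)}^2,
\qquad \sn p\gamma=\big(h^3\Tr|\gamma|^p\big)^{1/p}.
\]
The norm of $\cL^\infty$ is the operator norm, and H\"older's inequality holds for the $\cL^p$ norms. The density of a trace-class operator $\gamma$ is defined by $\int u\varrho_\gamma=h^3\Tr(u\gamma)$ for $u\in L^\infty$. If $\gamma$ is self-adjoint, then $|\varrho_\gamma|\le\varrho_{|\gamma|}$. Constants in $\lesssim$ never depend on $h$.

Our standing assumptions are
\begin{equation}\label{eq:AB}
A\in W^{1,\infty}_{\mathrm{loc}}(\R^3;\R^3),\qquad B\in W^{4,\infty}(\R^3).
\end{equation}
We use three classical facts. First, $\Pi^2$ is essentially self-adjoint on $C_c^\infty$, so its domain is $\{u\in L^2:\Pi^2u\in L^2\}$ \cite{LeS}. Second, the diamagnetic inequality \cite{AHS} states that, for $s,R>0$ and $\eta=(x-y)/\hbar$,
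\begin{equation}\label{eq:dia}
|e^{-s\Pi^2}(x,y)|\le\frac{e^{-|\eta|^2/4s}}{\hbar^3(4\pi s)^{3/2}},\qquad
|(R^2+\Pi^2)^{-1}(x,y)|\le\frac{e^{-R|\eta|}}{4\pi\hbar^3|\eta|}.
\end{equation}
Third, Hardy's inequality and $\hbar\big|\nabla|u|\big|\le|\Pi u|$ \cite[Theorem 7.21]{LL} give
\begin{equation}\label{eq:Hardy}
\|K_zu\|_{L^2}\le h^{-1}\|\Pi u\|_{L^2}.
\end{equation}

\begin{definition}
Let $\Gamma(x,y)$ be the integral of $A$ along the segment from $y$ to $x$. For an amplitude $a(q,\eta)$ on $\R^3\times\R^3$, let $\sfT_a$ be the operator with kernel
\[
\sfT_a(x,y)=h^{-3}e^{i\Gamma(x,y)/\hbar}\,a\Big(\frac{x+y}2,\frac{x-y}\hbar\Big).
\]
The magnetic Weyl quantization \cite{MP} of a function $f$ on $\Xi$ is
\[
\brho^A_f=\sfT_F,\qquad F(q,\eta)=\int_{\R^3}e^{iv\cdot\eta}f(q,v)\dd v .
\]
\end{definition}

\subsection{Main results}
Put $\Ekin(\brho)=h^3\Tr(H_0\brho)$. As in \cite[Appendix B]{CY}, a solution of \eqref{eq:HF} is a mild solution $\brho\in C([0,T];\cL^1)$ that has bounded kinetic energy and conserves the energy
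\begin{equation}\label{eq:energy}
\Ekin(\brho)+\frac12\iint K(x-y)\big(\varrho_{\brho}(x)\varrho_{\brho}(y)-h^6|\brho(x,y)|^2\big)\dd x\dd y .
\end{equation}

\begin{theorem}[Semiclassical limit]\label{thm:main}
Assume \eqref{eq:AB}. Let $f\in L^\infty([0,T];H^{16}_{16})$ be a nonnegative classical solution of \eqref{eq:VP}, let $\brho$ be a solution of \eqref{eq:HF} with datum $\brho^\ini$, and set
\[
d_p(t)=\sn p{\brho(t)-\brho^A_f(t)}.
\]
For $t\in[0,T]$, $1\le p<\frac32$ and $p\le r<\infty$,
\begin{align}
d_1(t)&\le\big(d_1(0)+Ct\hbar\big)e^{Ct},\label{eq:main1}\\
d_p(t)&\le d_p(0)+Ct\big(d_1(0)+\hbar\big)e^{Ct},\label{eq:mainp}\\
d_r(t)&\le\big(\sn\infty{\brho^\ini}+\|f(t)\|_{H^4}\big)^{1-p/r}d_p(t)^{p/r}.\label{eq:mainr}
\end{align}
The constant $C$ depends only on $p$ and on upper bounds for $\|B\|_{W^{4,\infty}}$, $\|f\|_{L^\infty H^{16}_{16}}$ and $\sn\infty{\brho^\ini}$. If $1\le p<\frac43$, then also
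\begin{equation}\label{eq:pure}
d_p(t)\le C'\big(d_p(0)+\hbar\big),
\end{equation}
where $C'$ depends in addition on $T$ and on an upper bound for $\Ekin(\brho^\ini)$.
\end{theorem}

\begin{proposition}[Sharpness of the exponent]\label{prop:counter}
Let $\frac43\le p<\frac32$ and $A=0$. Then \eqref{eq:pure} is false for some $T>0$. It remains false if $C'$ may also depend on upper bounds for finitely many norms $\|f\|_{L^\infty H^n_n}$ and finitely many spatial moments of the initial data.
\end{proposition}

\begin{remark}[Comparison with the original statement]
The hypotheses of \cite[Theorem 1.7]{CY} imply ours. In particular, that theorem assumes $f\in L^\infty([0,T];H^\sigma_\sigma\cap W^{\delta,\infty})$, with $\sigma=17$ and $\delta=27$ given as admissible values. The propagation theorems of \cite{CY} serve to verify this assumption, and we neither use nor reprove them.

The conclusions of \cite[Theorem 1.7]{CY} are \eqref{eq:main1}, \eqref{eq:pure} for all $p<3/2$, and the bound obtained by inserting \eqref{eq:pure} into \eqref{eq:mainr}. By Proposition~\ref{prop:counter}, the last two cannot hold as stated when $p\ge4/3$. The discrepancy arises in \cite[Section 4, Step 5]{CY}: the trace-norm bound is substituted into the $\cL^p$ inequality, and the resulting multiple of $d_1(0)$ is left out. Keeping it gives a bound of the form \eqref{eq:mainp}, as in \cite{LS}. Thus Theorem~\ref{thm:main} gives the original statement for every $p$ for which it is true, and the corrected statement for all $p<3/2$.
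\end{remark}

\section{Factorization of the Magnetic Weyl Quantization}\label{sec:Weyl}

\subsection{Exact identities}
Let $D_q=-i\nabla_q$, $D_\eta=-i\nabla_\eta$, and
\[
b_n(q,\eta)=\int_{-1/2}^{1/2}s^nB(q+s\hbar\eta)\eta\dd s,\qquad
\sfL^\pm=D_\eta+\hbar b_1\pm\frac\hbar2(D_q+b_0).
\]
The next lemma is the gauge-invariant Wigner equation of the physics literature \cite{St,SJV}, written in the variable dual to $v$.

\begin{lemma}\label{lem:exact}
For $a\in C^2$ and $V\in C^1$, one has the identities of kernels
\[
\Pi\,\sfT_a=\sfT_{\sfL^+a},\qquad \sfT_a\Pi=\sfT_{\sfL^-a},\qquad [H_0+V,\sfT_a]=\hbar\,\sfT_{\cH_\hbar a},
\]
where
\begin{equation}\label{eq:gen}
\cH_\hbar=(D_\eta+\hbar b_1)\cdot(D_q+b_0)+\int_{-1/2}^{1/2}\eta\cdot\nabla V(q+s\hbar\eta)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=(x+y)/2$ and $\hbar\eta=x-y$. Differentiate
\[
\Gamma(x,y)=\int_{-1/2}^{1/2}(x-y)\cdot A(q+s(x-y))\dd s
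\]
and substitute $\partial_jA_k=\partial_kA_j+B_{jk}$. The terms without $B$ are the $s$-derivatives of $(s\pm\frac12)A(q+s(x-y))$, so
\[
\nabla_x\Gamma=A(x)+\hbar(b_1+\tfrac12b_0),\qquad
-\nabla_y\Gamma=A(y)+\hbar(b_1-\tfrac12b_0).
\]
These formulas extend from smooth to locally Lipschitz $A$ by mollification. Left and right multiplication by $\Pi$ act on kernels as $-i\hbar\nabla_x-A(x)$ and $i\hbar\nabla_y-A(y)$, which gives the first two identities. Hence $[\Pi^2,\sfT_a]=\Pi\cdot[\Pi,\sfT_a]+[\Pi,\sfT_a]\cdot\Pi$ has amplitude $(\sfL^++\sfL^-)\cdot(\sfL^+-\sfL^-)a$. Finally, the integral in \eqref{eq:gen} equals $(V(x)-V(y))/\hbar$.
\end{proof}

To count derivatives and weights, we use the norms
\[
N_{k,n}(a)=\max_{|\alpha|\le k}\ \sup_{q,\eta}\ \jb{(q,\eta)}^{n-|\alpha|}|\partial^\alpha a(q,\eta)| .
\]
For a first-order derivative $\partial$, a function $c$ and a polynomial $P$, they satisfy
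\begin{equation}\label{eq:rules}
N_{k,n}(\partial a)\le N_{k+1,n+1}(a),\qquad
N_{k,n}(cPa)\lesssim\|c\|_{W^{k,\infty}}N_{k,n+\deg P}(a).
\end{equation}
In particular, $N_{k,n}(\sfL^\pm a)\lesssim N_{k+1,n+1}(a)$ for $k\le4$.

\subsection{Schatten estimates}
We say that an operator $Y$ is \emph{dominated by} $\phi$ if $|Y(x,y)|\le\hbar^{-3}\phi((x-y)/\hbar)$. The following lemma is proved in the same way as the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si}.

\begin{lemma}\label{lem:dom}
If $Y$ is dominated by $\phi\in L^1\cap L^2$ and $2\le s\le\infty$, then
\[
\sn s{uY}+\sn s{Yu}\lesssim\|\phi\|_{L^1}^{1-2/s}\|\phi\|_{L^2}^{2/s}\|u\|_{L^s}.
\]
\end{lemma}

\begin{proof}
For $s=\infty$ this is Schur's test. For $s=2$, integrate the squared modulus of the kernel. Complex interpolation of the maps $u\mapsto uY$ and $u\mapsto Yu$ gives the remaining cases.
\end{proof}

\begin{proposition}\label{prop:key}
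Let $a\in C^2$ satisfy $N_{2,11}(a)\le1$. For all $z\in\R^3$ and $\mu\in\cL^2$,
\begin{align}
\sn p{\sfT_a}&\lesssim1, &&1\le p\le\infty,\label{eq:size}\\
\sn p{[K_z,\sfT_a]}&\lesssim\hbar\,w(z), &&1\le p<\tfrac32,\label{eq:comm}\\
\sn p{\sfX_\mu\sfT_a}&\lesssim h^{-1}\sn2\mu, &&1\le p\le2.\label{eq:exch}
\end{align}
The constants depend only on $p$ and $\|B\|_{W^{4,\infty}}$.
\end{proposition}

\begin{proof}
Write
\[
\sfT_a=w\,G\,S\,w,\qquad G=(1+\Pi^2)^{-1},\qquad S=(1+\Pi^2)\jb x^2\sfT_a\jb x^2 .
\]
By Lemma~\ref{lem:exact}, $S$ has the amplitude
\[
\tilde a=(1+\sfL^+\cdot\sfL^+)\big(\jb{q+\hbar\eta/2}^2\jb{q-\hbar\eta/2}^2a\big),
\]
and $N_{0,5}(\tilde a)\lesssim1$ by \eqref{eq:rules}. In particular $S$ is Hilbert--Schmidt, so $\jb x^2\sfT_a\jb x^2$ maps $L^2$ into the domain of $\Pi^2$ and the factorization is justified.

The operator $S$ is dominated by $C\jb\eta^{-5}$, and $G$ is dominated by $e^{-|\eta|}/|\eta|$ by \eqref{eq:dia}. Let $r(x)=|x-z|$. Since $|r(x)-r(y)|\le|x-y|$, the operators $[r,S]/\hbar$ and $[r,G]/\hbar$ are dominated by $C\jb\eta^{-4}$ and $e^{-|\eta|}$. These four functions lie in $L^1\cap L^2$. Therefore, for $2\le s\le\infty$,
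\begin{equation}\label{eq:four}
\sn s{uY}+\sn s{Yu}\lesssim\|u\|_{L^s},\qquad Y\in\big\{G,\ S,\ [r,G]/\hbar,\ [r,S]/\hbar\big\}.
\end{equation}
Estimate \eqref{eq:size} follows from $\sn p{\sfT_a}\le\sn{2p}{wG}\sn{2p}{Sw}$.

For \eqref{eq:comm}, put $u=w/r$. As kernels,
\[
4\pi[K_z,\sfT_a]=-r^{-1}[r,\sfT_a]r^{-1}=-\big(u[r,G]\big)(Su)-(uG)\big([r,S]u\big).
\]
By \eqref{eq:four}, the $\cL^p$ norm of the right side is at most $C\hbar\|u\|_{L^{2p}}^2$. From $\jb z\le\jb x+r$ we get $\jb zu\le2w+\min(r^{-1},r^{-2})$. This is bounded in $L^{2p}$ uniformly in $z$, because $2\le2p<3$.

For \eqref{eq:exch}, note that
\[
(\sfX_\mu wG)(z,y)=\int\mu(z,x)\,(K_zwG)(x,y)\dd x,
\]
and that $\sn\infty{K_zwG}\le h^{-1}$ by \eqref{eq:Hardy}. Taking the $L^2$ norm in $y$ and then in $z$ gives $\sn2{\sfX_\mu wG}\le h^{-1}\sn2\mu$. It remains to multiply by $Sw$, which is bounded in $\cL^s$ for $\frac1s=\frac1p-\frac12$.
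\end{proof}

The bound on $\sfX_\mu wG$ is a variant of an estimate used for well-posedness in \cite[Lemma 5.7]{BSS} and \cite[Appendix B]{CY}.

\section{Semiclassical Limit: Proof of Theorem~\ref{thm:main}}\label{sec:limit}

Throughout this section $\sigma=\brho^A_f=\sfT_F$ and $\gamma=\brho-\sigma$. Both operators are self-adjoint.

\step1{The equation for $\sigma$}
The Cauchy--Schwarz inequality in $v$ and the Sobolev inequality in $x$ give $\sup_x\int|g|\dd v\lesssim\|g\|_{H^2_2}$. Apply this to the derivatives of $f$ multiplied by monomials, up to total order $14$. We find that $F(t)\in C^3$ and
\[
N_{3,14}(F)\lesssim\|f\|_{H^{16}_{16}}\lesssim1 .
\]
Thus Proposition~\ref{prop:key} applies to $\sigma$. Moreover $\varrho_\sigma=F(\cdot,0)=\rho_f$ is bounded in $W^{3,1}\cap W^{3,\infty}$. Since $\nabla K\in L^1+L^\infty$, the field $\nabla V_f$ is bounded in $W^{3,\infty}$.

Take $V=V_f$ in \eqref{eq:gen}. Under $f\mapsto F$, multiplication by $v$ becomes $D_\eta$ and $\nabla_v$ becomes $-i\eta$. As $B$ is antisymmetric, \eqref{eq:VP} reads
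\[
i\partial_tF=\cH_0F,\qquad \cH_0=D_\eta\cdot(D_q+B(q)\eta)+\eta\cdot\nabla V_f(q).
\]
This is \eqref{eq:gen} at $\hbar=0$. Lemma~\ref{lem:exact} therefore gives
\begin{equation}\label{eq:sigma}
i\hbar\,\partial_t\sigma=[H_0+V_f,\sigma]-\hbar^2\sfT_a,\qquad a=\hbar^{-1}(\cH_\hbar-\cH_0)F .
\end{equation}
The difference $\cH_\hbar-\cH_0$ equals
\[
D_\eta\cdot\big(b_0-B(q)\eta\big)+\hbar b_1\cdot(D_q+b_0)
+\int_{-1/2}^{1/2}\eta\cdot\big(\nabla V_f(q+s\hbar\eta)-\nabla V_f(q)\big)\dd s .
\]
Use $c(q+s\hbar\eta)-c(q)=\hbar\int_0^s\eta\cdot\nabla c(q+\theta\hbar\eta)\dd\theta$ with $c=B$ and $c=\nabla V_f$. Each term then contains a factor $\hbar$, at most one derivative and at most two powers of $\eta$. By \eqref{eq:rules}, $N_{2,11}(a)\lesssim N_{3,14}(F)$.

The coefficients here are only in $W^{2,\infty}$, but \eqref{eq:size} extends to such amplitudes by mollification and lower semicontinuity of the norm. Hence
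\begin{equation}\label{eq:rem}
\sn p{\sfT_a}\lesssim1 .
\end{equation}

\step2{Duhamel's formula}
For fixed $h$, \eqref{eq:Hardy} and the bounded kinetic energy show that $H_{\brho}-H_0$ is a bounded operator, uniformly on $[0,T]$. The Dyson series thus defines the unitary propagator $U_t$ of $H_{\brho}$ from time $0$ to time $t$. We have $\brho(t)=U_t\brho^\ini U_t^*$, so all Schatten norms of $\brho$ are conserved. In particular $\sn2\brho^2\le\sn\infty{\brho^\ini}$.

By Lemma~\ref{lem:exact}, $H_0\sigma$ and $\sigma H_0$ belong to $L^\infty([0,T];\cL^2)$. So \eqref{eq:sigma} holds strongly in $\cL^2$, and hence in the mild sense. Subtracting it from \eqref{eq:HF} gives
\[
i\hbar\,\partial_t\gamma=[H_{\brho},\gamma]+\mathsf E,\qquad
\mathsf E=\int\varrho_\gamma(z)[K_z,\sigma]\dd z-h^3[\sfX_{\brho},\sigma]+\hbar^2\sfT_a .
\]
Consequently,
\[
\gamma(t)=U_t\gamma(0)U_t^*+\nu(t),\qquad
\nu(t)=\frac1{i\hbar}\int_0^tU_tU_s^*\,\mathsf E(s)\,U_sU_t^*\dd s .
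\]

\step3{Gr\"onwall's inequality}
Let $1\le p<3/2$. Estimates \eqref{eq:comm}, \eqref{eq:exch} and \eqref{eq:rem} bound the three terms of $\mathsf E$:
\[
\hbar^{-1}\sn p{\mathsf E}\lesssim\int w|\varrho_\gamma|\dd z+\hbar .
\]
Set
\[
I(t)=\int_0^th^3\Tr\big(w\,U_s|\gamma(0)|U_s^*\big)\dd s .
\]
The decomposition of $\gamma$ in Step 2 yields
\[
\sn p{\nu(t)}\lesssim t\hbar+I(t)+\int_0^t\sn1{\nu(s)}\dd s .
\]
We apply Gr\"onwall's inequality for $p=1$ and insert the result for general $p$. This gives
\begin{equation}\label{eq:master}
d_p(t)\le d_p(0)+C\big(t\hbar+I(t)\big)e^{Ct}.
\end{equation}
Since $w\le1$, we have $I(t)\le t\,d_1(0)$, and \eqref{eq:mainp} follows. So does \eqref{eq:main1}, with a larger $C$, because $1+Cte^{Ct}\le e^{2Ct}$.

\step4{Higher Schatten norms}
Let $\hat f$ be the unitary Fourier transform of $f$ on $\R^6$. By Schur's test and the Cauchy--Schwarz inequality,
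\[
\sn\infty\sigma\le(2\pi)^{-3}\int\sup_q|F(q,\eta)|\dd\eta\le(2\pi)^{-3}\|\hat f\|_{L^1}\le\|f\|_{H^4}.
\]
The last step uses $\int_{\R^6}\jb\zeta^{-8}\dd\zeta=\pi^3/6$ and $\jb\zeta^8\le24\sum_{|\alpha|\le4}\zeta^{2\alpha}$. Now \eqref{eq:mainr} follows from $\sn r\gamma\le\sn\infty\gamma^{1-p/r}\sn p\gamma^{p/r}$.

This proves \eqref{eq:main1}--\eqref{eq:mainr}, and \eqref{eq:pure} for $p=1$. For $1<p<4/3$, Proposition~\ref{prop:smoothing} below gives $I(T)\le C'd_p(0)$, and \eqref{eq:pure} follows from \eqref{eq:master}.\qed

\section{Local Smoothing and the Range $1<p<4/3$}\label{sec:smoothing}

In this section constants have the same dependence as $C'$ in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:smoothing}
Let $1<p<4/3$. For every trace-class operator $\mu\ge0$,
\[
\int_0^Th^3\Tr\big(w\,U_t\mu U_t^*\big)\dd t\lesssim\sn p\mu .
\]
\end{proposition}

Slow particles in a given ball occupy a bounded region of phase space, while fast ones leave the ball quickly. We express the second fact by the positive commutator method for local smoothing and moment lemmas; see \cite{LP92}, and \cite{FV} for the magnetic virial identity.

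\begin{proof}
Write $V=K*\varrho_{\brho}$. For $R\ge1$ put $\Lambda=(R^2+\Pi^2)^{1/2}$ and $Q_j=\Pi_j\Lambda^{-2}$. Repeated indices are summed, and $\re Y=\frac12(Y+Y^*)$. The statement is gauge invariant, so we may take $A(x)=-\int_0^1sB(sx)x\dd s$, which is of class $C^3$. This serves only to justify computations on the core $C_c^\infty$.

\step1{Preliminary bounds}
The magnetic Lieb--Thirring inequality \cite[Chapter 4]{LSe} states that
\[
\int\varrho_{\brho}^{5/3}\le C\sn\infty\brho^{2/3}\Ekin(\brho).
\]
The interaction term in \eqref{eq:energy} is nonnegative since $\brho\ge0$. By the Hardy--Littlewood--Sobolev inequality it is at most $C\|\varrho_{\brho}\|_{L^{6/5}}^2$, hence $O(1)$ at time $0$. Conservation of energy now bounds $\Ekin(\brho)$ and $\|\varrho_{\brho}\|_{L^{5/3}}$ on $[0,T]$. By the Hardy--Littlewood--Sobolev inequality again and by \eqref{eq:Hardy},
\begin{equation}\label{eq:fields}
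\|\nabla V\|_{L^{15/4}}\lesssim1,\qquad
\sn2{h^3\sfX_{\brho}}\le h^2\sn2{\Pi\brho}\lesssim h^2 .
\end{equation}
Since $\Lambda^{-1}=\int_0^\infty(\pi s)^{-1/2}e^{-s\Lambda^2}\dd s$, Lemma~\ref{lem:dom} and \eqref{eq:dia} give
\begin{equation}\label{eq:force}
\sn{15/4}{(\nabla V)\Lambda^{-1}}\lesssim\int_0^\infty s^{-1/2-2/5}e^{-s}\dd s\lesssim1 .
\end{equation}

Next, $\Theta_j:=\frac i\hbar[H_0,\Pi_j]=\re(B_{jk}\Pi_k)$ satisfies $\sn\infty{\Theta_j\Lambda^{-1}}\lesssim1$. Therefore
\[
\sum_{j,k}\|\Pi_k\Pi_ju\|_{L^2}^2=\|\Pi^2u\|_{L^2}^2+\big\langle\Pi_ju,[\Pi^2,\Pi_j]u\big\rangle\lesssim\|\Lambda^2u\|_{L^2}^2 .
\]
Together with $\sn\infty{\Pi_j\Lambda^{-1}}\le1$ and $\Lambda\ge R$, this gives
\begin{equation}\label{eq:Q}
\sn\infty{\Lambda Q_j}+\sn\infty{Q_j\Pi_k}\lesssim1,\qquad
\sn\infty{Q_j}+\sn\infty{\Lambda^{-1}}\lesssim R^{-1}.
\end{equation}
The formula for $\Theta_j$ also shows that $Q_j$ preserves the domain of $H_0$.

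\step2{A positive commutator}
For $\ell\ge1$ let $\psi=(\ell^2+|x|^2)^{1/2}$, and let $\chi_\ell$ be the indicator function of $\{|x|\le\ell\}$. Then $|\nabla\psi|+|\Delta^2\psi|\lesssim1$ and $\nabla^2\psi\ge\ell^2\psi^{-3}\ge\chi_\ell/(3\ell)$. Define
\[
J=\re(\nabla\psi\cdot\Pi),\qquad m=Q_j^*JQ_j .
\]
By \eqref{eq:Q}, $\sn\infty{JQ_j}\lesssim1$ and $\sn\infty m\lesssim R^{-1}$. Write $Y'=\frac i\hbar[H_0+V,Y]$, as a form on the domain of $H_0$. Then $m'=Q_j^*J'Q_j+2\re\big((JQ_j)^*Q_j'\big)$, where
\begin{align*}
J'&=\Pi_k(\partial_k\partial_l\psi)\Pi_l-\tfrac{\hbar^2}4\Delta^2\psi+\re(\nabla\psi\cdot B\Pi)-\nabla\psi\cdot\nabla V,\\
Q_j'&=(\Theta_j-\partial_jV)\Lambda^{-2}+Q_j\Pi_k(\partial_kV)\Lambda^{-2}+Q_j(\partial_kV)Q_k .
\end{align*}
Insert $\Lambda^{-1}\Lambda$ to the right of each derivative of $V$, and use \eqref{eq:force} and \eqref{eq:Q}. Every term of $m'$, except the one containing the Hessian of $\psi$, is $O(R^{-1})$ in $\cL^\infty$ or in $\cL^{15/4}$. By \eqref{eq:fields}, $\hbar^{-1}[h^3\sfX_{\brho},m]$ is $O(R^{-1})$ in $\cL^2$.

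Let $P$ be an orthogonal projection of finite rank, $P_t=U_tPU_t^*$ and $M=h^3\Tr P$. Suppose that $M\ge1$, so that $\sn s{P_t}\le M$ for all $s\ge1$. Since $m$ and $[H_0,m]$ are bounded, $h^3\Tr(mP_t)$ is absolutely continuous in $t$, and
\[
\frac{\mathrm d}{\mathrm dt}h^3\Tr(mP_t)=h^3\Tr\Big(\frac i\hbar[H_{\brho},m]P_t\Big)
\ge\frac1{3\ell}\sum_{j,k}\sn2{\chi_\ell\Pi_kQ_jP_t}^2-\frac{CM}R .
\]
As $|h^3\Tr(mP_t)|\lesssim M/R$, the time integral of the sum is $O(\ell M/R)$. Now $1=R^2\Lambda^{-2}+\Pi_jQ_j$, and $\sn2{\chi_\ell R^2\Lambda^{-2}}^2\lesssim\ell^3R^3$ by \eqref{eq:dia}. We conclude that
\begin{equation}\label{eq:ball}
\int_0^T\sn2{\chi_\ell P_t}^2\dd t\lesssim\ell^3R^3+\frac{\ell M}R .
\end{equation}

\step3{Summation}
The left side of \eqref{eq:ball} is $O(\ell^{3/2}M^{3/4})$ for every $M$. Indeed, if $M\ge\ell^2$ we take $R=M^{1/4}\ell^{-1/2}$, and otherwise we use the trivial bound $TM$. Since $w\le4\sum_{\ell=1,2,4,\dots}\ell^{-2}\chi_\ell$ and $w\le1$,
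\[
\int_0^Th^3\Tr(wP_t)\dd t\lesssim\min(M,M^{3/4}).
\]
Normalize $\sn p\mu=1$ and write $\mu=\int_0^\infty\mathbf 1_{(\lambda,\infty)}(\mu)\dd\lambda$. The projection at level $\lambda$ has $M\le\lambda^{-p}$. The result follows because $\int_0^\infty\min(\lambda^{-p},\lambda^{-3p/4})\dd\lambda<\infty$ for $1<p<4/3$.
\end{proof}

\appendix

\section{A counterexample for $4/3\le p<3/2$}\label{sec:counter}

We prove Proposition~\ref{prop:counter} by sending a thin beam of fast particles past a fixed cloud. Let $A=0$, and suppose that \eqref{eq:pure} holds. We first deduce a classical inequality by letting $h\to0$, a device used for Strichartz estimates in \cite[Section 5]{BHLNS}.

\step1{Two classical solutions}
Nonnegative data in $C_c^\infty(\Xi)$ give global solutions of \eqref{eq:VP} that are smooth and compactly supported on bounded time intervals; see \cite{Pf} and \cite[Appendix A]{LS}. Fix such a solution $f_*$ of mass one, initially supported in $\{|x|\le1,\,|v|\le1\}$. Let $0\le k\in C_c^\infty(\{|v|>4\})$ have integral one. Choose $0<\varepsilon<\frac12$ with $\varepsilon k\le e^{-|x|^2-|v|^2}$, and put $\lambda=\sqrt{1-\varepsilon}$. Then
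\[
f(t,x,v)=\lambda^{-1}f_*(\lambda t,x,v/\lambda)
\]
is a solution of mass $1-\varepsilon$, and each of its norms $L^\infty([0,1];H^n_n)$ is bounded independently of $\varepsilon$. Let $g$ be the solution with datum $g^\ini=f^\ini+\varepsilon k$. Unless stated otherwise, constants below are independent of $k$ and $\varepsilon$.

We have $g^\ini\lesssim e^{-|x|^2-|v|^2}$. As long as $\int_0^t\|\nabla V_g\|_{L^\infty}\le1$, velocities change by at most $1$. On that interval $g\lesssim e^{-|v|}$, so $\|\nabla V_g\|_{L^\infty}\lesssim\|\rho_g\|_{L^1\cap L^\infty}\lesssim1$. The same applies to $f$. Hence there is a fixed $T\in(0,1]$ such that the characteristics of both solutions, issued from $(x,v)$, satisfy
\begin{equation}\label{eq:char}
|\dot X(t)-v|\le1,\qquad|X(t)-x-tv|\le1,\qquad0\le t\le T .
\end{equation}
Fix a real $\varphi\in C_c^\infty(\{|v|<3\})$ that equals $v_1$ on $\{|x|\le3,\,|v|\le2\}$.

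\step2{A classical consequence of \eqref{eq:pure}}
Let $\kappa=(\pi\hbar)^{-3}e^{-(|x|^2+|v|^2)/\hbar}$. The anti-Wick quantization $u\mapsto\brho^0_{u*\kappa}$ is $h^{-3}$ times the integral of $u$ against the projections on Gaussian coherent states (see \cite{LPa}). It preserves positivity and mass and maps $1$ to the identity. By interpolation, $\sn s{\brho^0_{u*\kappa}}\le\|u\|_{L^s}$ for $1\le s\le\infty$.

Let $\brho$ be the global solution of \eqref{eq:HF} \cite{BDF} with $\brho^\ini=\brho^0_{g^\ini*\kappa}$. The operator norm, the kinetic energy and each spatial moment of $\brho^\ini$ are bounded independently of $h$, $k$ and $\varepsilon$. By Plancherel's theorem and \eqref{eq:size},
\[
\int_\Xi\varphi\,(g-f)(T)=h^3\Tr\big(\brho^0_\varphi(\brho^0_g-\brho^0_f)(T)\big)
\lesssim\sn1{(\brho-\brho^0_g)(T)}+d_p(T).
\]
Let $h\to0$ with $k$ and $\varepsilon$ fixed. For Schwartz functions $u$, \eqref{eq:size} gives $\brho^0_{u*\kappa-u}\to0$ in every $\cL^s$. The first term on the right therefore tends to zero, by \eqref{eq:main1} applied to $g$ (with a constant depending on $g$). Also $\limsup d_p(0)\le\varepsilon\|k\|_{L^p}$. So \eqref{eq:pure} implies
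\begin{equation}\label{eq:upper}
\int_\Xi\varphi\,(g-f)(T)\lesssim\varepsilon\|k\|_{L^p}.
\end{equation}

\step3{Transfer of momentum}
Write $g=g_0+\varepsilon g_1$, where $g_0$ and $g_1$ are transported from $f^\ini$ and $k$ by the flow of $g$. By \eqref{eq:char}, $\int\varphi(g-f)=\int v_1(g_0-f)$. Let $\Phi=-\partial_1K$. As $\Phi$ is odd, the self-interactions of $f$ and of $g_0$ do not change their momenta. Thus
\begin{equation}\label{eq:transfer}
\int_\Xi\varphi\,(g-f)(T)=\varepsilon\int_\Xi\int_\Xi k(\zeta)f^\ini(\zeta')\int_0^T\Phi\big(X(t,\zeta')-X(t,\zeta)\big)\dd t\dd\zeta'\dd\zeta .
\end{equation}
For $\ell\ge8$, consider the open set
\[
\Omega=\Big\{(-b-t_0v,\,v):\ b\perp v,\ b_1>\ell,\ |b|<2\ell,\ \tfrac T3<t_0<\tfrac{2T}3,\ |v|>\tfrac{\ell^2}T\Big\}.
\]
For $\zeta\in\Omega$ and $\zeta'\in\operatorname{supp}f^\ini$, the argument of $\Phi$ in \eqref{eq:transfer} is within distance $4$ of $b+(t_0-t)v$. Since $|\nabla\Phi(x)|\lesssim|x|^{-3}$ and $|\Phi(x)|\lesssim|x|^{-2}$, the time integral equals
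\[
\int_\R\Phi(b+sv)\dd s+O\Big(\frac1{\ell^2|v|}+\frac1{T|v|^2}\Big)
=\frac{b_1}{2\pi|b|^2|v|}+O\Big(\frac1{\ell^2|v|}\Big),
\]
with absolute constants. The main term is at least $1/(8\pi\ell|v|)$. Fix $\ell$ so large that the error is at most half of this. Then \eqref{eq:upper}, \eqref{eq:transfer} and homogeneity give
\[
\int_\Omega|v|^{-1}k\lesssim\|k\|_{L^p}\qquad\text{for all }0\le k\in C_c^\infty(\Omega).
\]
By duality, $|v|^{-1}\in L^{p'}(\Omega)$, where $p'=p/(p-1)$. For large $v$ with $|v_1|\le|v|/2$, the section $\{x:(x,v)\in\Omega\}$ has volume at least $c|v|$. Hence $\int_1^\infty s^{3-p'}\dd s<\infty$, that is, $p<4/3$. This contradiction proves Proposition~\ref{prop:counter}.\qed

\end{document}
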